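\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bh}{\mathbf h}
\newcommand{\bw}{\mathbf w}
\newcommand{\bff}{\mathbf f}
\newcommand{\bp}{\mathbf p}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\newcommand{\bmm}{\mathbf m}
\newcommand{\bM}{\mathbf M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\curl}{\nabla\times}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Convergence Radii and Complete Band Gaps]{Convergence Radii and Complete Band Gaps in High Contrast Electromagnetic Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

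\begin{abstract}
We study three-dimensional non-magnetic crystals made from Lipschitz inclusions of large dielectric contrast $k$. Lipton, Viator, Jim\'enez Bola\~nos and Adili expanded the Bloch eigenvalues in powers of $1/k$ and separated the spectral branches at each fixed quasi-momentum $\alpha$, on a disk whose radius shrinks like $|\alpha|^2$. We enlarge this disk and prove that the shrinking is unavoidable for every inclusion. We nevertheless locate all band edges over the whole Brillouin zone, with an explicit error of order $k^{-1/3}$, and we show that this exponent is optimal. The result is a criterion for complete band gaps at an explicit finite contrast. Finally, every finite pattern of bands and gaps is realized exactly, up to scale, by a crystal with one smooth inclusion per cell, diffeomorphic to a ball.
\end{abstract}
\maketitle

\section{Introduction}

A periodic dielectric can block light throughout an interval of frequencies, whatever its direction and polarization. Such complete band gaps underlie many uses of photonic crystals, see \cite{Ku}. In an isotropic non-magnetic medium, the magnetic field of a time harmonic wave satisfies:
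\begin{equation}\label{max}
\curl(a(x)\curl\bh)=\xi\bh,\qquad \nabla\cdot\bh=0,\qquad x\in\mathbb R^3,
\end{equation}
where $1/a$ is the relative permittivity and $\xi$ is the squared vacuum wave number.

Our period cell is $Y=(-1/2,1/2)^3$. An \emph{inclusion} is a nonempty open set $D$ with Lipschitz boundary and $\overline D\subset Y$. It need not be connected. The host is $H=Y\setminus D$, and $a=k\chi_H+\chi_D$ is extended periodically, with $k\ge1$. A Bloch wave satisfies $\bh(x+n)=e^{i\alpha\cdot n}\bh(x)$ for $n\in\mathbb Z^3$, where $\alpha\in Y^*=(-\pi,\pi]^3$. For $\alpha\ne0$ the Bloch eigenvalues are $\lambda_1(k,\alpha)\le\lambda_2(k,\alpha)\le\cdots$. The $j$-th \emph{band} is the closure of the range of $\lambda_j(k,\cdot)$ on $Y^*\setminus\{0\}$. By Floquet theory the bands are intervals, and their union is the spectrum $\sigma(k,D)$ of \eqref{max}.

For scalar equations, gaps at high contrast go back to Figotin and Kuchment \cite{FK} and Hempel and Lienau \cite{HL}. Lipton and Viator used convergent series in $1/k$ to open gaps at an explicit contrast \cite{LV1,LV2}, see also \cite{JLV}. Khrabustovskyi \cite{Kh} constructed scalar operators whose gaps approximate given intervals.

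Less is known for the system \eqref{max}. Filonov \cite{Fi} produced gaps using piecewise constant permittivity and permeability. High contrast homogenization \cite{BBF,CC} leads to an effective permeability that can be negative, but it describes only long waves, and \cite{CC} leaves open whether it accounts for the whole limit spectrum. Ammari, Gao and Qiu \cite[\S1.3]{AGQ} have announced, for a forthcoming paper, a scalar permittivity in three dimensions with a complete gap, and one with infinitely many. We therefore claim no priority for the mere existence of a gap.

The closest work is that of Lipton, Viator, Jim\'enez Bola\~nos and Adili \cite{LVJA}. They prove that an eigenvalue group of \eqref{max} is analytic in $z=1/k$, and stays apart from the other eigenvalues, for $|z|<r^*$. Their explicit radius $r^*$ is $O(|\alpha|^2)$ as $\alpha\to0$. Hence no finite contrast is covered for all $\alpha$ at once, and their theorem does not decide whether a complete gap opens.

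We improve that theorem in three ways. First, we obtain a larger radius for every Lipschitz inclusion, together with an upper bound of order $|\alpha|^2$, see Theorems~\ref{lower} and \ref{upper}. Thus a radius independent of $\alpha$ never exists for all branches. The obstruction comes from the two long wave branches, which have $\xi$ of order $k|\alpha|^2$ and meet the resonances of the inclusion when $z$ is of order $|\alpha|^2$.

Second, we separate the spectrum uniformly in $\alpha$ by exploiting the fact that this obstruction has rank two. Theorem~\ref{edges} gives the limit of every band edge with an explicit error of optimal order, and Corollary~\ref{crit} turns this into a criterion for complete gaps. Third, Theorem~\ref{design} shows that any finite number of gaps can be placed exactly. In particular, the ratio of the endpoints of a gap can be arbitrarily large.

Section~\ref{setting} sets up the solution operator, and Section~\ref{limit} examines its high contrast limit near $\alpha=0$. The main theorems are stated in Section~\ref{main}. The bounds on the radius are derived in Section~\ref{pfradius} and those on the band edges in Section~\ref{pfedges}. Section~\ref{coils} builds inclusions from thin coils. These give the prescribed gaps in Section~\ref{pfdesign} and the optimality of the error estimate in Section~\ref{pfsharp}. Two auxiliary lemmas are proved in the appendices.

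\section{Hilbert Space Setting and Factorization of the Solution Operator}\label{setting}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2(Y,\mathbb C^3)$. The letters $c$ and $C$ denote positive constants. The eigenvalues of a nonnegative compact operator or matrix $B$ are listed as $\beta_1[B]\ge\beta_2[B]\ge\cdots$, padded with zeros when the rank is finite.

Expand $\bh\in L^2$ as $\sum_q\hat\bh(q)e^{iq\cdot x}$, with $q\in\alpha+2\pi\mathbb Z^3$. Let $P_\alpha$ and $V_\alpha$ be the Fourier multipliers $I-qq^T/|q|^2$ and $i|q|^{-2}q\times{}$, both set to zero at $q=0$. The range $\cJ_\alpha$ of $P_\alpha$ consists of the divergence-free $\alpha$-quasiperiodic fields, with mean zero if $\alpha=0$. The kernel of $P_\alpha$ consists of the gradients of $\alpha$-quasiperiodic $H^1$ functions, plus the constants if $\alpha=0$. On $\cJ_\alpha$ the operator $V_\alpha$ is compact, self-adjoint and injective, and:
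\begin{equation}\label{V}
\curl V_\alpha\bh=\bh,\qquad \|\nabla V_\alpha\bh\|=\|\bh\|,\qquad \|V_\alpha\|=1/\kappa_\alpha,
\end{equation}
where $\kappa_\alpha=|\alpha|$ for $\alpha\neq0$ and $\kappa_0=2\pi$.

Let $X$ be the space of square integrable fields that vanish outside $D$ and are divergence free in $\mathbb R^3$. Let $\Pi=\Pi_D$ be the orthogonal projection onto $X$. Since $D$ is Lipschitz, $L^2(D,\mathbb C^3)=X\oplus\nabla H^1(D)$. In particular $\Pi$ annihilates constants, and $X\subset\cJ_\alpha$ for all $\alpha$.

By the extension theorem and the Poincar\'e inequality on each component of $D$, there is $E\ge1$ with the following property. For every $\phi\in H^1(D)$ there is $\tilde\phi\in H^1_0(Y)$ with $\nabla\tilde\phi=\nabla\phi$ in $D$ and $\|\nabla\tilde\phi\|^2_{L^2(H)}\le E\|\nabla\phi\|_{L^2(D)}^2$. We set:
\[
\tau=\frac1{1+E},\qquad T_\alpha=P_\alpha\chi_HP_\alpha\quad\text{on }\cJ_\alpha .
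\]
The next lemma is the extension argument of Bruno \cite{Br}, also used in \cite{LV1}.

\begin{lemma}
For every $\alpha\in Y^*$, $\ker T_\alpha=X$ and the rest of the spectrum of $T_\alpha$ lies in $[\tau,1]$.
\end{lemma}
\begin{proof}
The kernel consists of the fields in $\cJ_\alpha$ that vanish in $H$, so it equals $X$. If $\bw\in\cJ_\alpha$ is orthogonal to $X$, then $\bw=\nabla\phi$ in $D$. From $(\bw,\nabla\tilde\phi)=0$ we get $\|\bw\|_{L^2(D)}\le\sqrt E\|\bw\|_{L^2(H)}$. Hence $\|\bw\|^2\le(1+E)(T_\alpha\bw,\bw)$.
\end{proof}

Let $\tau_\alpha\geq\tau$ be the smaller of $1/2$ and $\inf(\sigma(T_\alpha)\setminus\{0\})$, and put $z_\alpha=\tau_\alpha/(1-\tau_\alpha)\le1$. In the notation of \cite{LVJA}, $\tau_\alpha=1/2+\mu^-(\alpha)$ and $z_\alpha=|z^*(\alpha)|$.

For $\bw\in\cJ_\alpha$ and $\bh=V_\alpha\bw$ we have $\int_Ya|\curl\bh|^2=((I+(k-1)T_\alpha)\bw,\bw)$. The solution operator of \eqref{max} on $\cJ_\alpha$ is therefore:
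\begin{equation}\label{A}
A^\alpha(z)=V_\alpha F_\alpha(z)V_\alpha,\qquad F_\alpha(z)=\Pi+f_z(T_\alpha)(I-\Pi),\qquad f_z(t)=\frac{z}{t+z(1-t)}.
\end{equation}
This is the representation of \cite{LVJA} in symmetric form. It is holomorphic for $|z|<z_\alpha$, and:
\begin{equation}\label{order}
\Pi+z(I-\Pi)\le F_\alpha(z)\le\Pi+(z/\tau)I,\qquad0\le z\le1.
\end{equation}
For such $z$ we write $\beta_j(z,\alpha)=\beta_j[A^\alpha(z)]$. Thus $\lambda_j(k,\alpha)=1/\beta_j(1/k,\alpha)$ for $\alpha\neq0$.

\section{The High Contrast Limit Near $\alpha=0$}\label{limit}

The operator $A^\alpha(0)=V_\alpha\Pi V_\alpha$ has the same nonzero eigenvalues as $K_\alpha=\Pi V_\alpha^2\Pi$. The latter acts on the fixed space $X$ and has the form $\sum_{q\ne0}|\hat\bw(q)|^2/|q|^2$. Let $K'_\alpha$ be the operator obtained by omitting the term $q=\alpha$, so that $K_0'=K_0$. Let $\mathcal M\bw=\frac12\int_Yx\times\bw\,dx$ be the magnetic moment.

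\begin{lemma}\label{ray}
We have $\|K_\alpha\|\le1/5$. Along each ray $\alpha=\rho\omega$ in $Y^*$, with $|\omega|=1$ and $\rho>0$, both $K_\alpha$ and $K'_\alpha$ are Lipschitz in $\rho$ with constant $1/3$. As $\rho\to0$, $K'_\alpha\to K_0$ and $K_\alpha\to K_{0,\omega}$ in norm, where:
\[
(K_{0,\omega}\bw,\bw)=(K_0\bw,\bw)+|\omega\times\mathcal M\bw|^2 .
\]
\end{lemma}
\begin{proof}
Define maps into $L^2$, on $\mathbb C^3$ and on square summable sequences respectively, by:
\begin{equation}\label{Z}
Z_0\bv=\frac{e^{i\rho\omega\cdot x}-1}{\rho}\,\bv,\qquad Z_1(\bv_n)=\sum_{n\ne0}\frac{e^{i(\rho\omega+2\pi n)\cdot x}}{|\rho\omega+2\pi n|}\,\bv_n .
\end{equation}
Since $\Pi$ annihilates constants, $K'_\alpha=\Pi Z_1Z_1^*\Pi$ and $K_\alpha-K'_\alpha=\Pi Z_0Z_0^*\Pi$. We have $|\omega\cdot x|\le\sqrt3/2$, $\|\omega\cdot x\|=12^{-1/2}$ and $|\alpha+2\pi n|\ge\pi$ for $n\neq0$. Hence:
\[
\|Z_0\|\le12^{-1/2},\quad\|\partial_\rho Z_0\|\le\frac18,\quad\|Z_1\|\le\frac1\pi,\quad\|\partial_\rho Z_1\|\le\frac{\sqrt3}{2\pi}+\frac1{\pi^2},
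\]
which gives the stated constants. For $\bw\in X$ the matrix $\int x_iw_l$ is antisymmetric, because $\bw\perp\nabla(x_ix_l)$. So $|Z_0^*\bw|\to|\int(\omega\cdot x)\bw|=|\omega\times\mathcal M\bw|$.
\end{proof}

Every unit eigenvector of $A^\alpha(0)$ with eigenvalue $b_0>0$ has the form $\bh=b_0^{-1/2}V_\alpha\bw$, with $\bw$ a unit eigenvector of $K_\alpha$. For $\alpha\ne0$ it follows that:
\begin{equation}\label{bright}
|\hat\bh(\alpha)|^2=b_0^{-1}((K_\alpha-K'_\alpha)\bw,\bw)\ge1-\|K'_\alpha\|/b_0 .
\end{equation}

\section{Radius of Convergence and Separation of Spectral Bands}\label{main}

Fix $\alpha\in Y^*$ and an eigenvalue $b_0>0$ of $A^\alpha(0)$. Let $m$ be its multiplicity and $g$ its distance to the rest of the spectrum. Set:
\begin{equation}\label{r}
r=\frac{\kappa_\alpha^2\,g\,\tau_\alpha}{1+(1-\tau_\alpha)\kappa_\alpha^2\,g},\qquad s(z)=\frac{f_z(\tau_\alpha)}{2\kappa_\alpha^2}.
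\end{equation}

\begin{theorem}[Lower bound on the radius]\label{lower}
The following hold for every inclusion and $|z|<r$.
\begin{enumerate}
\item The circle of radius $g/2$ about $b_0+s(z)$ lies in the resolvent set of $A^\alpha(z)$. The associated spectral projection is holomorphic in $z$ and has rank $m$.
\item The mean of the enclosed eigenvalues is a convergent series $b_0+\sum_{n\ge1}\hat b_nz^n$, with $|\hat b_n|\le g\,r^{-n}$.
\end{enumerate}
\end{theorem}

The radius $r^*$ of \cite[\S7]{LVJA} is \eqref{r} with $g$ replaced by a number $d\le g/2$. Thus $r>r^*$, by a factor that is asymptotically at least two as $\alpha\to0$.

We turn to upper bounds. By Rellich's theorem \cite[Ch.~VII, \S3]{Ka}, the eigenvalues near $b_0$ form $m$ analytic branches $b(z)=b_0+b_1z+\cdots$. They have analytic eigenvectors, orthonormal for real $z$. If $m=1$, the branch is the series of Theorem~\ref{lower}.

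\begin{theorem}[Upper bound on the radius]\label{upper}
Let $\alpha\ne0$. Consider a branch with radius of convergence $R$ and unit eigenvector $\bh$ at $z=0$, and put $p=|\hat\bh(\alpha)|^2$.
\begin{enumerate}
\item If $p>b_0|\alpha|^2$, then:
\[
\min\{R,z_\alpha\}\le\frac{4b_0}{b_1}\le\frac{4b_0|\alpha|^2}{p-b_0|\alpha|^2}.
\]
\item For every inclusion there are $J$ and $C$ such that, for all small $\alpha\neq0$, some branch issuing from one of $\beta_1(0,\alpha),\dots,\beta_J(0,\alpha)$ has $R\le C|\alpha|^2$.
\end{enumerate}
\end{theorem}

So $R$ has exact order $|\alpha|^2$ whenever $g$ and $p$ stay bounded below as $\alpha\to0$. An example is given in Remark~\ref{example}.

We next consider all quasi-momenta together. In the variable $1/\xi$, the $j$-th band has the endpoints:
\[
\beta_j^-(k)=\inf_{\alpha\ne0}\beta_j(1/k,\alpha),\qquad\beta_j^+(k)=\sup_{\alpha\ne0}\beta_j(1/k,\alpha).
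\]
By \eqref{order}, $\beta_2(z,\alpha)\ge z|\alpha|^{-2}$, so $\beta_1^+(k)=\beta_2^+(k)=\infty$. Estimates on edges always exclude these two. Define the \emph{limit edges} by $\beta_1^+(\infty)=\beta_2^+(\infty)=\infty$ and:
\begin{equation}\label{limitedges}
\beta_j^-(\infty)=\inf_{\alpha\ne0}\beta_j(0,\alpha),\qquad
\beta_j^+(\infty)=\max\Big\{\sup_{\alpha\ne0}\beta_j(0,\alpha),\ \beta_{j-2}(0,0)\Big\}.
\end{equation}
The periodic eigenvalues enter with their index shifted by two. They are described through the effective permeability in \cite[\S6]{LVJA}.

\begin{theorem}[Band edges over the whole Brillouin zone]\label{edges}
\leavevmode
\begin{enumerate}
\item For every inclusion, every $j$ and every $k\ge1/\tau$:
\[
0\le\beta_j^\pm(k)-\beta_j^\pm(\infty)\le(\tau k)^{-1/3}.
\]
\item The exponent is optimal. There is a smooth inclusion with $\beta_1^-(k)-\beta_1^-(\infty)\ge ck^{-1/3}$ for all large $k$.
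\end{enumerate}
\end{theorem}

For $j\ge2$ let $\Delta_j=\beta_j^-(\infty)-\beta_{j+1}^+(\infty)$. Since $|\Delta_j|\le1/5$, part (1) has the following immediate consequence.

\begin{corollary}[Criterion for a complete gap]\label{crit}
Suppose $\Delta_j\ne0$ and $k>\tau^{-1}|\Delta_j|^{-3}$. Then bands $j$ and $j+1$ are separated by a gap if and only if $\Delta_j>0$. In that case the gap contains all $\xi$ with:
\[
\beta_{j+1}^+(\infty)+(\tau k)^{-1/3}<1/\xi<\beta_j^-(\infty).
\]
If $\Delta_j=0$ and $k\geq1/\tau$, a gap between these bands has width at most $(\tau k)^{-1/3}$ in the variable $1/\xi$.
\end{corollary}

\begin{theorem}[Crystals with prescribed spectrum]\label{design}
Let $0<L<\infty$, and let $S\subset[0,L)$ be a finite union of compact intervals of positive length, with $0\in S$. There are $\Lambda>0$ and $k_0$ with the following property. For every $k\ge k_0$ there is a smooth inclusion $D$, whose closure is diffeomorphic to a closed ball, such that:
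\[
\sigma(k,D)\cap[0,\Lambda L]=\Lambda S .
\]
\end{theorem}

The factor $\Lambda$ disappears when the crystal is dilated to have period $\sqrt\Lambda$. The condition $0\in S$ is necessary, because $0$ always belongs to the spectrum.

\section{Derivation of the Bounds on the Convergence Radius}\label{pfradius}

\begin{proof}[Proof of Theorem~\ref{lower}]
We use the classical device of subtracting a scalar from the perturbation \cite[Ch.~II, \S3]{Ka}. Let $0<|z|<z_\alpha$ and $f=f_z(\tau_\alpha)$. Since $\Re\frac z{1-z}\ge-\frac{|z|}{1+|z|}>-\tau_\alpha$, for $t\in[\tau_\alpha,1]$ we have:
\[
\Re\frac f{f_z(t)}=1+\Re\frac{t-\tau_\alpha}{\tau_\alpha+z/(1-z)}\ge1 .
\]
Equivalently, $|f_z(t)-f/2|\le|f|/2$. Hence $N=F_\alpha(z)-\Pi-f/2$ has norm at most $|f|/2$.

Put $B=\kappa_\alpha V_\alpha$ and $B'=(I-B^2)^{1/2}$. Then:
\[
\kappa_\alpha^2\big(A^\alpha(z)-s(z)-A^\alpha(0)\big)=BNB-(f/2)B'B' .
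\]
Since $\|B\bh\|^2+\|B'\bh\|^2=\|\bh\|^2$, the Cauchy--Schwarz inequality bounds the norm of the right side by $|f|/2$. For $|z|<r$ we obtain:
\[
\|A^\alpha(z)-s(z)-A^\alpha(0)\|\le|s(z)|\le\frac{|z|}{2\kappa_\alpha^2(\tau_\alpha-(1-\tau_\alpha)|z|)}<\frac g2 .
\]
On the circle $|\zeta-b_0|=g/2$ the resolvent of $A^\alpha(0)$ has norm $2/g$. So the Neumann series for the resolvent of $A^\alpha(z)-s(z)$ converges there, and contour integration gives (1). The mean of the enclosed eigenvalues of $A^\alpha(z)$ is holomorphic and lies within $g$ of $b_0$. Cauchy's inequalities give (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
First order perturbation theory and $T_\alpha\le I$ give:
\begin{equation}\label{b1}
b_1=(T_\alpha^{-1}(I-\Pi)V_\alpha\bh,V_\alpha\bh)\ge\|V_\alpha\bh\|^2-b_0\ge p|\alpha|^{-2}-b_0 .
\end{equation}
Assume the right side is positive, and let $R'=\min\{R,z_\alpha\}$. We show in three steps that $b_1R'\le4b_0$.

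\emph{Step 1: $\Im b(z)\,\Im z\ge0$ for $|z|<R'$.} Remove the zeros of $b$ from this disk. On the remaining connected set, $A^\alpha(z)/b(z)$ is holomorphic and compact, and it has the eigenvalue $1$ for $z$ near $0$. By the analytic Fredholm theorem it has this eigenvalue throughout the set. The claim follows from \eqref{A}, because $\Im f_z(t)=t\,\Im z/|t+z(1-t)|^2$. As $b$ is nonconstant and real on the real axis, its local expansion also shows that $b'>0$ on $(-R',R')$.

\emph{Step 2: $b>0$ on $(-R',0)$.} Suppose $b(x_0)=0$ at a point of this interval. Near a real point $x\ne x_0$, the function $b$ coincides with one of the Rellich branches through the eigenvalue $b(x)\neq0$. So there is a unit eigenvector $\bh_x$ with $b'(x)=(\partial_zA^\alpha(x)\bh_x,\bh_x)$. As $x\to x_0$ we have $A^\alpha(x_0)\bh_x\to0$. The operator $F_\alpha(x_0)$ is invertible, so $A^\alpha(x_0)$ is injective, and $\bh_x\to0$ weakly. Compactness of $\partial_zA^\alpha(x_0)$ now gives $b'(x_0)=0$, contrary to Step 1.

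\emph{Step 3.} We use Rogosinski's argument for typically real functions \cite{Ro}. For $\varrho<R'$ let:
\[
\psi(z)=\Big(1-\frac{z^2}{\varrho^2}\Big)\frac{b(z)-b_0}{b_1z},\qquad\psi(0)=1.
\]
On $|z|=\varrho$ we have $\Re\psi=2\,\Im z\,\Im b(z)/(b_1\varrho^2)\ge0$. Harnack's inequality gives $\psi(-x)\ge(\varrho-x)/(\varrho+x)$ for $0<x<\varrho$. Together with Step 2 this yields:
\[
b_0>b_0-b(-x)\ge\frac{b_1x}{(1+x/\varrho)^2}.
\]
Letting $x\to\varrho$ and then $\varrho\to R'$ proves (1).

For (2), fix $\varphi\in C_c^\infty(D)$ with integral one. Let $\bp=\bv e^{i\alpha\cdot x}$, where $\bv\perp\alpha$ is a unit vector. The field $\bw=\curl(\varphi\bp)$ lies in $X$, has norm bounded independently of $\alpha$, and satisfies $(\bw,V_\alpha\bp)=1$. Hence $(A^\alpha(0)\bp,\bp)=\|\Pi V_\alpha\bp\|^2\ge2c$, with $c$ independent of $\alpha$.

Choose $J$ so that $\beta_j(0,\alpha)\le\beta_j[V_\alpha^2]\le c$ for all $j>J$ and all $\alpha$. Expand $(A^\alpha(0)\bp,\bp)$ in the eigenvectors supplied by Rellich's theorem. The first $J$ terms sum to at least $c$, so one of them has $b_0p\ge c/J$. As $b_0\le1/5$ and $z_\alpha\geq\tau$, part (1) gives $R\le C|\alpha|^2$ for small $\alpha$.
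\end{proof}

\section{Derivation of the Band Edge Estimates}\label{pfedges}

\begin{proof}[Proof of Theorem~\ref{edges}(1)]
Let $z=1/k$ and $\varepsilon=(z/\tau)^{1/3}\le1$. By \eqref{order}, for $\alpha\neq0$:
\begin{equation}\label{far}
\beta_j(0,\alpha)\le\beta_j(z,\alpha)\le\beta_j(0,\alpha)+\varepsilon^3|\alpha|^{-2}.
\end{equation}
The last term is at most $\varepsilon/4$ when $|\alpha|\ge2\varepsilon$. If $0<|\alpha|<2\varepsilon$, put $\alpha'=2\varepsilon\alpha/|\alpha|\in Y^*$. Lemma~\ref{ray} gives $\beta_j(z,\alpha')\le\beta_j(0,\alpha)+2\varepsilon/3+\varepsilon/4$. Taking infima proves the estimate for $\beta_j^-$.

Now let $j\ge3$, and let $E_\alpha$ be the two-dimensional space of plane waves $\bv e^{i\alpha\cdot x}$ with $\bv\perp\alpha$. On its orthogonal complement in $\cJ_\alpha$, the operator $V_\alpha$ has norm at most $1/\pi$, and the form $\|\Pi V_\alpha\bh\|^2$ has the same nonzero eigenvalues as $K'_\alpha$. For $0<|\alpha|<2\varepsilon$, the min-max principle, \eqref{order} and Lemma~\ref{ray} give:
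\[
\beta_j(z,\alpha)\le\beta_{j-2}[K'_\alpha]+\varepsilon^3/\pi^2\le\beta_{j-2}(0,0)+2\varepsilon/3+\varepsilon/4 .
\]
With \eqref{far} for the other $\alpha$, this shows $\beta_j^+(k)\le\beta_j^+(\infty)+\varepsilon$.

By \eqref{far}, it remains only to prove $\beta_j^+(k)\ge\beta_{j-2}(0,0)$. Let $W\subset X$ be spanned by the first $j-2$ eigenvectors of $K'_\alpha$. The fields $\bh=V_\alpha(\bw+\bv e^{i\alpha\cdot x})$, with $\bw\in W$ and $\bv\perp\alpha$, form a space of dimension $j$, since $X\cap E_\alpha=\{0\}$. Put $\bv'=\bv+\hat\bw(\alpha)$. The bound on $Z_0$ gives $|\hat\bw(\alpha)|\le|\alpha|\|\bw\|$, so:
\[
\|\bh\|^2\ge\beta_{j-2}[K'_\alpha]\|\bw\|^2+\frac{|\bv'|^2}{|\alpha|^2},\qquad
\Big(\int_Ya|\curl\bh|^2\Big)^{1/2}\le(1+\sqrt k|\alpha|)\|\bw\|+\sqrt k|\bv'| .
\]
The Cauchy--Schwarz inequality and the min-max principle yield:
\[
\lambda_j(k,\alpha)\le\frac{(1+\sqrt k|\alpha|)^2}{\beta_{j-2}[K'_\alpha]}+k|\alpha|^2 .
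\]
The right side tends to $1/\beta_{j-2}(0,0)$ as $\alpha\to0$, which finishes the proof.
\end{proof}

\section{Limit Spectra for Scatterers Made from Coils}\label{coils}

A thin closed dielectric wire acts as a resonant circuit with one current. This picture appears in \cite{FMM,MS}, and related realization theorems for scalar energies are proved in \cite{CS}. We show that a suitably wound wire can imitate any magnetization, with an error that is uniform in $\alpha$.

\begin{proposition}\label{coil}
Let $\bM_1,\dots,\bM_n\in L^2$ be real fields and let $\eta>0$. There are $\Lambda>0$, an inclusion $D$ formed by $n$ disjoint smooth tubes around closed curves, and diffeomorphisms $\Phi_t$ of $Y$, for $t\in[1/2,2]^n$, such that:
\begin{equation}\label{form}
\Big|\Lambda\|\Pi_{\Phi_t(D)}\bff\|^2-\sum_{\nu=1}^nt_\nu|(\curl\bff,\bM_\nu)|^2\Big|\le\eta\|\nabla\bff\|^2,\qquad\bff\in H^1(Y,\mathbb C^3).
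\end{equation}
The maps $\Phi_t$ depend smoothly on $t$ and equal the identity near $\partial Y$, and $\Phi_{(1,\dots,1)}$ is the identity.
\end{proposition}

Let $G_t(\alpha)$ be the Gram matrix of the vectors $\sqrt{t_\nu}P_\alpha\bM_\nu$. Taking $\bff=V_\alpha\bh$ in \eqref{form} and using \eqref{V}, we find for the inclusion $\Phi_t(D)$:
\begin{equation}\label{gram}
\big|\Lambda\beta_j(0,\alpha)-\beta_j[G_t(\alpha)]\big|\le\eta\qquad\text{for all }j\ge1,\ \alpha\in Y^*.
\end{equation}

\begin{proof}
\emph{Step 1: reduction to spherical windings.} It suffices to treat a dense set of $n$-tuples. By the Vitali covering theorem, there is a finite family of disjoint closed balls in $Y$ such that each $\bM_\nu$ is close to a field that is constant on each ball and zero elsewhere. Shrink the balls slightly, by a different amount for each $\nu$, and cut off near the poles. We may thus assume that each $\bM_\nu$ is a finite sum of terms:
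\[
w(v)\,\be\,\chi_{B(x_0,R)},\qquad v=\be\cdot(x-x_0),
\]
where $|\be|=1$, $0\le w\in C_c^\infty(-R,R)$ and $\bar w=\int w>0$. All the spheres $\partial B(x_0,R)$ that occur, for all $\nu$, are disjoint.

On each sphere choose a zone $\{|v|\le R'\}$, with $R'<R$ and $\operatorname{supp}w\subset(-R',R')$. Let $\theta$ be the longitude about $\be$ and $\mathcal C(v)$ the circle of latitude. By Stokes' theorem, for $C^1$ fields:
\begin{equation}\label{stokes}
(\curl\bff,\bM_\nu)=\sum_{\text{zones of }\bM_\nu}\int w(v)\oint_{\mathcal C(v)}\bff\cdot dx\,dv .
\end{equation}

\emph{Step 2: the wires.} The polar caps are left open, so the complement of the zones in $Y$ is connected. We can therefore choose disjoint smooth simple closed curves $\gamma_\nu^0:\mathbb R/\mathbb Z\to Y$ as follows. The curve $\gamma_\nu^0$ crosses each zone of $\bM_\nu$ once, along the meridian $\theta=0$ with $v$ increasing, and otherwise meets no zone. For a large integer $N$, define $\gamma_\nu$ by moving the point at height $v$ on each such meridian to the longitude:
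\[
\theta_N(v)=2\pi\frac{\lfloor N\bar w\rfloor}{\bar w}\int_{-R}^vw .
\]
The result is a smooth simple closed curve. With constants independent of $N$:
\[
|\gamma_\nu'|\le CN,\qquad|\gamma_\nu''|\le CN^2,\qquad|\gamma_\nu(u)-\gamma_\nu(u')|\ge c\operatorname{dist}(u,u').
\]
For nearby parameters, the last bound holds because heights are unchanged and nothing moves near the rims of the zones or outside them. For the other pairs it follows by compactness, since each point moves only on its own circle of latitude. Likewise, the curves stay a fixed distance from one another and from $\partial Y$.

The \emph{reach} of a curve is the largest distance below which nearest points on the curve are unique. By \cite[Theorem~4.18]{Fe}, it is at least $\varrho$ if, for all points $x,x'$ of the curve, the distance from $x'$ to the tangent line at $x$ is at most $|x-x'|^2/(2\varrho)$. Taylor's formula thus shows that $\gamma_\nu$ has reach at least $cN^{-2}$. Its length $\ell_\nu$ lies between $c$ and $CN$. Moreover:
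\begin{equation}\label{length}
\operatorname{length}(\gamma_\nu\cap B(x,\rho))\le C(\rho+N\rho^2).
\end{equation}
Indeed, on a zone the ball confines $v$ to an interval, and $\theta$ to an arc, of length $C\rho$. Over that interval the monotone function $\theta_N$ passes through the arc at most $C(1+N\rho)$ times.

\emph{Step 3: circulations.} Let $\bff_\rho(x)$ be the mean of $\bff$ over $B(x,\rho)$. We claim that, as $N\to\infty$:
\begin{equation}\label{circ}
\Big|\frac1N\oint_{\gamma_\nu}\bff_\delta\cdot dx-(\curl\bff,\bM_\nu)\Big|\le o(1)\|\nabla\bff\|,
\end{equation}
uniformly in $\bff$ and in $N^{-4}\le\delta\le N^{-2}$. Both terms vanish on constants, so let $\bff$ have mean zero and $\|\nabla\bff\|=1$.

For $\rho/2\le\rho'\le\rho$, Poincar\'e's inequality gives $|\bff_\rho(x)-\bff_{\rho'}(x)|^2\le C\rho^{-1}\int_{B(x,\rho)}|\nabla\bff|^2$. By \eqref{length}, Fubini's theorem and the Cauchy--Schwarz inequality, $N^{-1}\int_{\gamma_\nu}|\bff_\rho-\bff_{\rho'}|\,ds\le C(\rho+1/N)^{1/2}$. Summing over the dyadic scales between $\delta$ and a small fixed $\rho$ gives:
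\[
\frac1N\int_{\gamma_\nu}|\bff_\rho-\bff_\delta|\,ds\le C\big(\sqrt\rho+N^{-1/2}\log N\big).
\]

For fixed $\rho$ the fields $\bff_\rho$ are bounded in $C^1$. Up to $O_\rho(1)$, the circulation of $\bff_\rho$ along $\gamma_\nu$ is the sum over the zones of $\int\psi(v,\theta_N(v))\theta_N'(v)\,dv$, where $\psi=\bff_\rho\cdot\partial x/\partial\theta$. Write $\psi$ as its mean in $\theta$ plus $\partial_\theta\psi_1$, with $\psi_1$ periodic and bounded in $C^1$. By the chain rule the second part contributes $O_\rho(1)$. Since $\theta_N'=2\pi Nw+O(1)$, formula \eqref{stokes} gives:
\[
\frac1N\oint_{\gamma_\nu}\bff_\rho\cdot dx=(\curl\bff_\rho,\bM_\nu)+O_\rho(1/N)=(\curl\bff,(\bM_\nu)_\rho)+O_\rho(1/N).
\]
As $(\bM_\nu)_\rho\to\bM_\nu$ in $L^2$, we obtain \eqref{circ} by letting $N\to\infty$ and then $\rho\to0$.

\emph{Step 4: the tubes.} Let $U_\nu$ be the tube around $\gamma_\nu$ whose radius $\delta_\nu$ satisfies $\pi\delta_\nu^2/\ell_\nu=t_\nu N^{-6}$. Then $cN^{-3}\le\delta_\nu\le CN^{-5/2}$, which is much smaller than the reach. Lemma~\ref{tube} and \eqref{circ} give, uniformly in $t$:
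\[
N^2\|\Pi_{U_\nu}\bff\|=\sqrt{t_\nu}\,|(\curl\bff,\bM_\nu)|+o(1)\|\nabla\bff\| .
\]
The space $X$ of the union is the orthogonal sum of the spaces of the tubes. Squaring and summing gives \eqref{form}, with $\Lambda=N^4$ and $N$ large. We take for $D$ the union at $t=(1,\dots,1)$. The map $\Phi_t$ dilates the normal disks of $\gamma_\nu$ by $\sqrt{t_\nu}$ and is cut off within a larger tube.
\end{proof}

\begin{remark}\label{sym}
Suppose the fields are the images $\Theta\bM(\Theta^{-1}x)$ of one field, indexed by the elements $\Theta$ of a finite group of rotations of $Y$. Then $D$ can be chosen invariant. Take the balls of Step 1 in the interior of a fundamental domain, together with their images. Approximate $\bM$ using different radii on the balls of each orbit. By general position, its curve $\gamma^0$ can be chosen disjoint from its other images. Then carry the tube around by the group.
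\end{remark}

\begin{remark}\label{example}
Take $n=1$, $t=1$ and $\bM_1=\be_1$. The Gram matrix is $1$ at $\alpha=\rho\be_2\neq0$ and $0$ at $\alpha=0$. For small $\eta$, \eqref{gram}, \eqref{bright} and Lemma~\ref{ray} show that $\beta_1(0,\rho\be_2)$ is simple, with $g$ and $p$ bounded below as $\rho\to0$. Its series therefore has radius of exact order $\rho^2$.
\end{remark}

\section{Construction of Crystals with Prescribed Band Gaps}\label{pfdesign}

We use two kinds of magnetization. The first loses at least two units of rank at $\alpha=0$, which compensates for the shift of index in \eqref{limitedges}. Let $Q$ be the space of polynomials of degree at most one in each variable. The space $\nabla Q$ has dimension seven. The estimate below is a simple case of the comparison between local and global finite element approximation, see \cite{Ve}.

\begin{lemma}\label{screen}
There is $c_0\in(0,1]$ such that, for all $\alpha\ne0$, the form $\|P_\alpha\nabla f\|^2$ on $\nabla Q$ has six eigenvalues in $[c_0,1]$ and one eigenvalue $0$. At $\alpha=0$ its rank is at most four.
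\end{lemma}
\begin{proof}
The last claim holds because $P_0$ annihilates constants. Let $\alpha\ne0$, and let $v_\alpha\in Q$ equal $e^{i\alpha\cdot x}$ at the vertices of $Y$. It is quasiperiodic and nonconstant, so $\nabla v_\alpha$ is a null vector.

For $f\in Q$ write $\nabla f=P_\alpha\nabla f+\nabla\phi$, with $\phi$ quasiperiodic, and put $d=\|P_\alpha\nabla f\|$. Add a constant to $f$ so that $f-\phi$ has mean zero. Then $\|f-\phi\|_{H^1(Y)}\le Cd$. By the trace theorem, $f(x+\be_l)-e^{i\alpha_l}f(x)$ has $L^2$ norm at most $Cd$ on the face $x_l=-1/2$. This function is bilinear, so its vertex values are $O(d)$. Following the edges of $Y$ from one vertex, we see that $f$ differs from a multiple of $v_\alpha$ by $O(d)$ at all eight vertices. Hence $\operatorname{dist}(\nabla f,\mathbb C\nabla v_\alpha)\le Cd$, with $C$ independent of $\alpha$.
\end{proof}

The second kind couples a cell to one neighbor only.

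\begin{lemma}\label{bump}
Let $y$ be an interior point of the face $x_1=-1/2$, and let $\eta>0$. There are real fields $\bM^\pm\in L^2$, with norms bounded by an absolute constant, and unit vectors $\Psi^\alpha\in\cJ_\alpha$ supported within distance $\eta$ of $\{y,y+\be_1\}$, such that for all $\alpha$:
\[
\|P_\alpha\bM^+-\Psi^\alpha\|\le\eta,\qquad\|P_\alpha\bM^--e^{-i\alpha_1}\Psi^\alpha\|\le\eta .
\]
\end{lemma}
\begin{proof}
Fix a real $\varphi\in C_c^\infty(\mathbb R^3)$ that does not vanish identically on $\{x_1=0\}$, and let $\mathbf N^\pm=\pm\chi_{\{\pm x_1>0\}}\nabla\varphi$. These fields differ by a gradient and have nonzero curl. Normalize $\varphi$ so that their common solenoidal part in $L^2(\mathbb R^3)$ has norm one. By density, $\mathbf N^\pm=\Psi+\nabla\phi^\pm+\mathbf r$, where $\Psi$ and $\phi^\pm$ are smooth with compact support, $\nabla\cdot\Psi=0$, $\|\Psi\|=1$ and $\|\mathbf r\|\le\eta$.

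Rescale all these fields, preserving $L^2$ norms, into a small ball centered at $y$. On fields supported in that ball, the map $\bff\mapsto\bff^\alpha=\sum_ne^{i\alpha\cdot n}\bff(\cdot-n)|_Y$ is an isometry. It sends $\Psi$ into $\cJ_\alpha$ and $\nabla\phi^\pm$ into $\ker P_\alpha$. Take $\bM^+=\mathbf N^+$ and $\bM^-=\mathbf N^-(\cdot-\be_1)$. Then $(\mathbf N^+)^\alpha=\bM^+$ and $(\mathbf N^-)^\alpha=e^{i\alpha_1}\bM^-$, and the lemma follows.
\end{proof}

For $0<l<u$, we call $\frac12(\sqrt l+\sqrt u)\bM^++\frac12(\sqrt l-\sqrt u)\bM^-$ an \emph{oscillator with range $[l,u]$}. Up to $O(\eta)$, its image under $P_\alpha$ is a multiple of $\Psi^\alpha$ with squared norm:
\begin{equation}\label{osc}
l\cos^2(\alpha_1/2)+u\sin^2(\alpha_1/2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{design}]
\emph{Step 1: a matrix model.} In the variable $1/\xi$ the set $S$ becomes:
\[
[l_0,\infty]\cup[l_1,u_1]\cup\dots\cup[l_m,u_m],\qquad l_0>u_1>l_1>\dots>u_m>l_m>1/L .
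\]
Choose $l_i<l_i'<u_i'<u_i$ for $1\le i\le m$, and put $s=2l_0/c_0$. We use the following fields and weights:
\begin{itemize}
\item $\sqrt s$ times a real orthonormal basis of $\nabla Q$, with weight $1$;
\item seven oscillators with range $[l_0,2s]$, with a common weight $t_0$;
\item for each $i\geq1$, one oscillator with range $[l_i',u_i]$ and weight $t_i^+$, and one with range $[l_i,u_i']$ and weight $t_i^-$.
\end{itemize}
The vector $t$ of these $2m+1$ weights ranges over $\mathcal T=[1-\epsilon,1+\epsilon]^{2m+1}$, with $\epsilon>0$ small and fixed.

Place the oscillators at distinct points $y$. Their vectors $\Psi^\alpha$ then have disjoint supports of small measure. So they are orthonormal, and $(\Psi^\alpha,P_\alpha\nabla f)=(\Psi^\alpha,\nabla f)$ is small for $f\in Q$ with $\|\nabla f\|=1$. Thus $G_t(\alpha)$ can be made arbitrarily close, uniformly in $t$ and $\alpha$, to a fixed block diagonal matrix. One block is $s$ times the form of Lemma~\ref{screen}. The other is diagonal, with the entries \eqref{osc} multiplied by the weights.

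Let $e_j^\pm(t)$ be the numbers obtained by applying \eqref{limitedges} to the eigenvalues of this block matrix. For $\alpha\ne0$, its thirteen largest eigenvalues consist of six in $[2l_0,s]$ and seven equal ones in $[t_0l_0,2t_0s]$. Evaluating at $\alpha_1=0$ and $\alpha_1=\pi$ gives:
\[
e_j^-\le s<2t_0s\le e_{j+1}^+\quad(1\le j\le6),\qquad e_j^-=t_0l_0<2l_0\le e_{j+1}^+\quad(7\le j\le12),
\]
and $e_{13}^-=t_0l_0$. The next $2m$ eigenvalues are the remaining diagonal entries, in the order listed.

At $\alpha=0$ the first block has rank at most four. So the eigenvalue of index $j-2$ is at most the $(j-6)$-th largest entry of the diagonal block. For $j\ge14$ this number is $e_j^-$, and the periodic term in \eqref{limitedges} has no effect. Hence, for $j=12+2i$ with $1\le i\le m$:
\[
e_j^+=t_i^+u_i,\qquad e_j^-=t_i^+l_i'<t_i^-u_i'=e_{j+1}^+,\qquad e_{j+1}^-=t_i^-l_i .
\]
Finally $e_{14+2m}^+=0<1/L$. All the strict inequalities hold with a margin that is uniform on $\mathcal T$.

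\emph{Step 2: passage to a crystal.} Let $\eta>0$. By Step 1, Proposition~\ref{coil} and \eqref{gram}, there are $\Lambda$, $D$ and $\Phi_t$ such that the limit edges of $\Phi_t(D)$, multiplied by $\Lambda$, lie within $\eta$ of $e_j^\pm(t)$. Fix a fine finite net in $\mathcal T$. By Lemma~\ref{change}(2) and (3), there is a smooth $D'\supset D$, diffeomorphic to a ball, for which the same holds within $2\eta$ for $t$ in the net. By Theorem~\ref{edges}(1), there is $k_0$ such that it holds within $3\eta$ for the edges at every contrast $k\ge k_0$, again for $t$ in the net.

The constant in Lemma~\ref{change}(1) depends on neither the inclusion nor $k$. So, if the net was chosen fine enough, the edges of $\Phi_t(D')$ satisfy:
\begin{equation}\label{close}
|\Lambda\beta_j^\pm(k)-e_j^\pm(t)|\le4\eta\qquad\text{for all }j,\ t\in\mathcal T,\ k\ge k_0 .
\end{equation}
For small $\eta$ the strict inequalities of Step 1 persist. In the variable $\Lambda/\xi$, the part of the spectrum in $[1/L,\infty]$ is then:
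\[
[\Lambda\beta_{13}^-(k),\infty]\cup\bigcup_{i=1}^m[\Lambda\beta_{13+2i}^-(k),\Lambda\beta_{12+2i}^+(k)].
\]

\emph{Step 3: exact endpoints.} We finish with a topological argument of the kind used by Colin de Verdi\`ere \cite{CdV}. Fix $k\ge k_0$. Divide the $2m+1$ finite endpoints above by their targets $l_0,l_i,u_i$, and call the resulting vector $\mathcal E(t)$. It is continuous in $t$ by Lemma~\ref{change}(1). For small $\eta$, \eqref{close} gives $|\mathcal E(t)-t|_\infty\le\epsilon$. Hence $t\mapsto(1,\dots,1)+t-\mathcal E(t)$ maps $\mathcal T$ into itself. At a Brouwer fixed point $\mathcal E(t)=(1,\dots,1)$, and $\Phi_t(D')$ is the required inclusion.
\end{proof}

By \eqref{close}, the single inclusion $D'$ has the prescribed number of gaps in $[0,\Lambda L]$, with nearly the prescribed endpoints, for all $k\ge k_0$ simultaneously.

\section{Optimality of the Exponent in the Band Edge Estimate}\label{pfsharp}

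\begin{proof}[Proof of Theorem~\ref{edges}(2)]
We build a chiral crystal for which $\beta_1(0,\alpha)$ has a conical minimum at the center of the zone.

\emph{Step 1: a matrix model.} Let $\mathcal G$ be the group of order twelve generated by the cyclic permutation of the axes and the half turns about them. It acts irreducibly on $\mathbb C^3$. Apply Lemma~\ref{bump} at $y=(-1/2,1/4,1/4)$, whose twelve images are distinct modulo $\mathbb Z^3$. Write $\bM_\Theta^\pm(x)=\Theta\bM^\pm(\Theta^{-1}x)$. For $\bmm\in\mathbb C^3$ and a small fixed $\epsilon>0$, define:
\[
\bM[\bmm]=\sqrt\epsilon\,\bmm+\frac12\sum_{\Theta\in\mathcal G}\Big((\bmm\cdot\Theta\be_2)\bM^+_\Theta+(\bmm\cdot\Theta(\be_3-\be_2))\bM^-_\Theta\Big).
\]
This map is equivariant. By Lemma~\ref{bump}, as $\eta\to0$ the form $\|P_\alpha\bM[\bmm]\|^2$ tends, uniformly in $\alpha$, to:
\[
(G(\alpha)\bmm,\bmm)=\epsilon\|P_\alpha\bmm\|^2+\frac14\sum_{\Theta\in\mathcal G}\big|\bmm\cdot\Theta\be_2+e^{-i\alpha\cdot\Theta\be_1}\,\bmm\cdot\Theta(\be_3-\be_2)\big|^2 .
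\]
Put $\mathbf s=(\sin\alpha_1,\sin\alpha_2,\sin\alpha_3)$ and read indices modulo three. Expanding the squares gives:
\[
(G(\alpha)\bmm,\bmm)=\epsilon\|P_\alpha\bmm\|^2+|\bmm|^2+i\,\mathbf s\cdot(\bmm\times\overline\bmm)+\sum_{l=1}^3(2-2\cos\alpha_l)|m_{l+1}|^2 .
\]
Thus $G(0)=I$, while $G(\rho\omega)$ tends to a matrix with eigenvalues $1+\epsilon,1+\epsilon,1$ as $\rho\to0$.

For $0<|\alpha|\le1$, choose a circularly polarized unit vector $\bmm\perp\mathbf s$ for which the third term equals $|\mathbf s|$. The Fourier coefficient at $q=\alpha$ alone gives $\|P_\alpha\bmm\|^2\ge1-C|\alpha|^2$. For $|\alpha|\ge1$, the trace of $G(\alpha)$ exceeds $3$ by a fixed amount. So we can fix $\epsilon$ and $c_1>0$ with:
\begin{equation}\label{cone}
\|G(\alpha)\|\ge1+\epsilon+c_1|\alpha|,\qquad\alpha\ne0 .
\end{equation}

\emph{Step 2: an exact degeneracy.} Apply Proposition~\ref{coil} and Remark~\ref{sym} to the twelve fields $\frac12\bM[\Theta\be_1]$, with all weights equal to one. Up to sign, these are the fields $\frac12\bM[\be_l]$, each taken four times. For any $\eta>0$ we obtain a $\mathcal G$-invariant inclusion with $|\beta_j[\Lambda K_\alpha]-\beta_j[G(\alpha)]|\le\eta$ for all $j$ and $\alpha$. Let $\eta<\epsilon/4$.

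The operator $\bar K=K_0+\mathcal M^*\mathcal M$ commutes with $\mathcal G$, and $b:=\|\bar K\|\ge\|K_{0,\omega}\|>\|K_0\|$. Hence the equivariant map $\mathcal M$ is injective on the top eigenspace of $\bar K$. By irreducibility it maps this eigenspace onto $\mathbb C^3$. The vectors of this eigenspace with $\omega\cdot\mathcal M\bw=0$ show that $b$ is the top eigenvalue of $K_{0,\omega}$ for every $\omega$, with multiplicity at least two. The third eigenvalue of $\Lambda K_{0,\omega}$ is at most $\Lambda b-\epsilon/2$.

\emph{Step 3: the cone.} By \eqref{form}, $\sqrt\Lambda\,\Pi$ is bounded from $H^1(Y)$ to $L^2$, independently of $\eta$. The maps \eqref{Z} and their first two derivatives in $\rho$ are uniformly bounded into $H^1(Y)$. So $\Lambda K_{\rho\omega}$ is bounded in $C^2$ as a function of $\rho$. Degenerate perturbation theory, with the spectral gap $\epsilon/2$, gives numbers $c_\omega$ with:
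\[
\big|\Lambda\beta_1(0,\rho\omega)-\Lambda b-c_\omega\rho\big|\le C_1\rho^2,\qquad0<\rho\le1,
\]
where $C_1$ is independent of $\omega$ and $\eta$.

Choose $\rho_0\le1$ with $C_1\rho_0\le c_1/8$, and then fix $\eta\le c_1\rho_0/8$. By \eqref{cone}, $\Lambda(\beta_1(0,\alpha)-b)\ge c_1|\alpha|-2\eta\ge\frac34c_1|\alpha|$ for $|\alpha|\ge\rho_0$. Taking $\rho=\rho_0$ shows $c_\omega\ge\frac58c_1$. It follows that:
\[
\beta_1(0,\alpha)\ge b+\frac{c_1}{2\Lambda}|\alpha|\quad\text{for all }\alpha\ne0,\qquad\beta_1^-(\infty)=b .
\]

\emph{Step 4: finite contrast.} Let $\bh$ be a top unit eigenvector of $A^\alpha(0)$. Since $\|K'_\alpha\|\to\|K_0\|<b$, inequality \eqref{bright} bounds $|\hat\bh(\alpha)|$ below for small $\alpha$. Testing \eqref{order} with $V_\alpha\bh$ gives, for such $\alpha$:
\[
\beta_1(z,\alpha)\ge\beta_1(0,\alpha)+z\Big(\frac{|\hat\bh(\alpha)|^2}{|\alpha|^2}-\frac15\Big)\ge b+c|\alpha|+\frac{cz}{|\alpha|^2}\ge b+cz^{1/3}.
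\]
For the remaining $\alpha$, $\beta_1(z,\alpha)\geq\beta_1(0,\alpha)$ exceeds $b$ by a fixed amount. Taking the infimum over $\alpha$ completes the proof.
\end{proof}

\section{Conclusions}

The series of \cite{LVJA} converge on a larger disk than was known, but for no inclusion do all branches have a radius bounded below uniformly in $\alpha$. The band edges nevertheless converge, at the optimal rate $k^{-1/3}$, to the values \eqref{limitedges}. These values decide the opening of complete gaps beyond an explicit contrast, and they can be tuned to produce any finite pattern of gaps.

We do not claim that the constants in the radius bounds are optimal, and we do not decide whether a narrow gap opens when $\Delta_j=0$. The edge in Theorem~\ref{edges}(2) lies inside the spectrum, so a faster rate for the edges of open gaps is not excluded. The inclusions of Theorem~\ref{design} are intricate, and the construction makes no attempt to keep $k_0$ within the range of optical materials.

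\appendix
\section{The projection $\Pi$ for a thin tube}

\begin{lemma}\label{tube}
Let $\gamma$ be a smooth simple closed curve with length $\ell$ and reach $\varrho$. Let $U\subset Y$ be the tube of radius $\delta\le\varrho/10$ around it. For $\bff\in H^1(U,\mathbb C^3)$, with absolute implied constants:
\[
\|\Pi_U\bff\|=\big(1+O(\delta/\varrho)\big)\Big(\frac{\pi\delta^2}\ell\Big)^{1/2}\Big|\oint_\gamma\bff_\delta\cdot dx\Big|+O(\delta)\|\nabla\bff\|_{L^2(U)} .
\]
\end{lemma}
\begin{proof}
Parametrize $\gamma$ by arc length, so that $|\gamma''|\le1/\varrho$. Let $\gamma(s)$, with $s=s(x)$, be the point nearest to $x\in U$. Then $\nabla s=\gamma'(s)/(1-\gamma''(s)\cdot(x-\gamma(s)))$. The field $\gamma'(s(x))$ has divergence $\gamma''\cdot\nabla s=0$ and is tangent to $\partial U$, so $\Pi_U$ fixes it. Since $|U|=\pi\delta^2\ell$, we get $\|\Pi_U\nabla s\|=(1+O(\delta/\varrho))(\pi\delta^2\ell)^{1/2}$.

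Put $\mathbf g(s)=\bff_\delta(\gamma(s))$, so that $\mathbf g'=(\nabla\bff)_\delta(\gamma)\gamma'$. Cut $U$ into segments with lengths between $2\delta$ and $4\delta$. A segment together with its two neighbors contains the balls of radius $\delta$ centered on its part of $\gamma$. This union is uniformly bi-Lipschitz to a cylinder with radius and length $\delta$. Apply Poincar\'e's inequality on each such union and sum, to obtain:
\[
\|\bff-\mathbf g(s)\|_{L^2(U)}+\delta\|\mathbf g'(s)\|_{L^2(U)}\le C\delta\|\nabla\bff\|_{L^2(U)} .
\]
Let $\mu=\ell^{-1}\oint_\gamma\bff_\delta\cdot dx$. The function:
\[
\phi(x)=\int_0^{s}(\mathbf g\cdot\gamma'-\mu)+\mathbf g(s)\cdot(x-\gamma(s))
\]
is single valued on $U$, and $\nabla\phi=\mathbf g-\mu\nabla s+(\mathbf g'\cdot(x-\gamma))\nabla s$. Hence $\|\bff-\nabla\phi-\mu\nabla s\|_{L^2(U)}\le C\delta\|\nabla\bff\|_{L^2(U)}$. The lemma follows on applying $\Pi_U$, which annihilates $\nabla\phi$.
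\end{proof}

\section{Changes of the inclusion}

\begin{lemma}\label{change}
\leavevmode
\begin{enumerate}
\item Let $\Phi$ be a diffeomorphism of $Y$, equal to the identity near $\partial Y$, with $\|\nabla\Phi-I\|_\infty\le\varepsilon\le1/2$. For finite $k$, the finite band edges of $D$ and $\Phi(D)$ agree up to a factor $1+O(\varepsilon)$, with an absolute constant.
\item If $D_n\supset D$ are inclusions with $|D_n\setminus D|\to0$, then the operators $A^\alpha(0)$ of $D_n$ converge in norm to those of $D$, uniformly in $\alpha$.
\item An inclusion formed by disjoint smooth tubes lies in a smooth inclusion $D'$, with closure diffeomorphic to a closed ball, such that $|D'\setminus D|$ is arbitrarily small.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $\alpha\ne0$, the numbers $\lambda_j(k,\alpha)$ are the min-max values of $\int_Ya|\curl\bh|^2/\inf_\phi\|\bh-\nabla\phi\|^2$ on quasiperiodic $H(\mathrm{curl})$ fields modulo quasiperiodic gradients. The pullback $\bh\mapsto\nabla\Phi^T(\bh\circ\Phi)$ is a bijection of this quotient. It sends $\curl\bh$ to $\det(\nabla\Phi)(\nabla\Phi)^{-1}(\curl\bh)\circ\Phi$. So numerator and denominator both change by factors $1+O(\varepsilon)$.

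(2) Let $\Pi_n=\Pi_{D_n}$ and $\bff\in L^2$. A weak limit point $\bw$ of $\Pi_n\bff$ is divergence free. It vanishes outside $D$, because $|D_n\setminus D|\to0$. Also $\bff-\bw\perp X$, because $X\subset\operatorname{ran}\Pi_n$. Thus $\Pi_n\bff\to\Pi\bff$ weakly, and the convergence is strong since $\|\Pi_n\bff\|^2=(\Pi_n\bff,\bff)$. It is therefore uniform on compact subsets of $L^2$.

Consider the fields $V_\alpha\bh$ with $\|\bh\|\le1$ and $\alpha\in Y^*$, and subtract their means. By \eqref{V} they form a precompact set. All the projections annihilate constants, so $\sup_\alpha\|(\Pi_n-\Pi)V_\alpha\|\to0$. This proves (2), since $A^\alpha(0)=(\Pi V_\alpha)^*\Pi V_\alpha$ and $\|\Pi V_\alpha\|^2\le1/5$.

(3) Choose a smooth convex domain $Y'$ with $\overline D\subset Y'$ and $\overline{Y'}\subset Y$. The set $Y'\setminus\overline D$ is connected. Cover all but a small part of its volume by finitely many disjoint closed balls lying in it. Join each ball to $\partial Y'$ by a smooth arc, the arcs being disjoint and avoiding $\overline D$ and the other balls. Push $\partial Y'$ inward along each arc and then inflate the tip to contain the corresponding ball. This is an isotopy supported away from $\overline D$, and it carries $Y'$ to the required $D'$.
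\end{proof}

\begin{thebibliography}{99}
\bibitem{AGQ} H. Ammari, Y. Gao and J. Qiu, The Maxwell Bethe--Sommerfeld problem I: Thin-layer induction and results for planar TE modes, arXiv:2611.20188.
\bibitem{BBF} G. Bouchitt\'e, C. Bourel and D. Felbacq, Homogenization near resonances and artificial magnetism in three dimensional dielectric metamaterials, \emph{Arch. Ration. Mech. Anal.} 225 (2017).
\bibitem{Br} O. P. Bruno, The effective conductivity of strongly heterogeneous composites, \emph{Proc. Roy. Soc. London A} 433 (1991).
\bibitem{CS} M. Camar-Eddine and P. Seppecher, Closure of the set of diffusion functionals with respect to the Mosco-convergence, \emph{Math. Models Methods Appl. Sci.} 12 (2002).
\bibitem{CC} K. Cherednichenko and S. Cooper, Asymptotic behaviour of the spectra of systems of Maxwell equations in periodic composite media with high contrast, \emph{Mathematika} 64 (2018).
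\bibitem{CdV} Y. Colin de Verdi\`ere, Construction de laplaciens dont une partie finie du spectre est donn\'ee, \emph{Ann. Sci. \'Ecole Norm. Sup.} 20 (1987).
\bibitem{Fe} H. Federer, Curvature measures, \emph{Trans. Amer. Math. Soc.} 93 (1959).
\bibitem{FK} A. Figotin and P. Kuchment, Band-gap structure of spectra of periodic dielectric and acoustic media, I and II, \emph{SIAM J. Appl. Math.} 56 (1996).
\bibitem{Fi} N. Filonov, Gaps in the spectrum of the Maxwell operator with periodic coefficients, \emph{Comm. Math. Phys.} 240 (2003).
\bibitem{FMM} C. Forestiere, G. Miano and B. Miranda, Electromagnetic scattering by networks of high-permittivity thin wires, arXiv:2102.08830.
\bibitem{HL} R. Hempel and K. Lienau, Spectral properties of periodic media in the large coupling limit, \emph{Comm. Partial Differential Equations} 25 (2000).
\bibitem{JLV} S. Jim\'enez Bola\~nos, R. Lipton and R. Viator, Bandgaps at high frequency from highly oscillatory metamaterials, arXiv:2611.04925.
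\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1980.
\bibitem{Kh} A. Khrabustovskyi, Periodic elliptic operators with asymptotically preassigned spectrum, \emph{Asymptot. Anal.} 82 (2013).
\bibitem{Ku} P. Kuchment, The mathematics of photonic crystals, in \emph{Mathematical Modeling in Optical Science}, SIAM, 2001.
\bibitem{LV1} R. Lipton and R. Viator Jr., Bloch waves in crystals and periodic high contrast media, \emph{ESAIM Math. Model. Numer. Anal.} 51 (2017).
\bibitem{LV2} R. Lipton and R. Viator Jr., Creating band gaps in periodic media, \emph{Multiscale Model. Simul.} 15 (2017).
\bibitem{LVJA} R. Lipton, R. Viator Jr., S. Jim\'enez Bola\~nos and A. Adili, Bloch waves in high contrast electromagnetic crystals, arXiv:2110.12262.
\bibitem{MS} G. W. Milton and P. Seppecher, When light travels with infinite speed: the electromagnetic loop circuits, arXiv:2611.05606.
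\bibitem{Ro} W. Rogosinski, \"Uber positive harmonische Entwicklungen und typisch-reelle Potenzreihen, \emph{Math. Z.} 35 (1932).
\bibitem{Ve} A. Veeser, Approximating gradients with continuous piecewise polynomial functions, \emph{Found. Comput. Math.} 16 (2016).
\end{thebibliography}
\end{document}
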